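# The exact robustness condition for nonuniform exponential dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider linear evolution processes, possibly noninvertible, that have an exponential dichotomy with exponent $\alpha$ and an arbitrary continuous bound $K(s)$. We determine exactly the functions $b$ for which every perturbation with $\|B(t)\|\le b(t)$ of every such process has a dichotomy with bound $\mathrm{const}\cdot K$. For Banach spaces, the condition is strict positivity of the Schrödinger operator $-d^2/dt^2+\alpha^2-2\alpha Kb$. For Hilbert spaces, it is strict positivity of a different Sturm–Liouville form. Optimal pointwise and $L^p$ constants follow. We also remove the growth assumptions and the loss in the estimates from the robustness theorem of Caraballo, Carvalho, Langa and Oliveira-Sousa, and show that the optimal threshold in that theorem is $\tanh(\alpha/2)$.

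## 1. Introduction

### 1.1 Setting

A *process* on a real or complex Banach space $X$ is a family $S(t,s)\in\mathcal L(X)$, $t\ge s$, that is strongly continuous in $(t,s)$ and satisfies $S(t,t)=I$ and $S(t,r)S(r,s)=S(t,s)$.

Let $\alpha>0$ and let $K:\mathbb R\to[1,\infty)$ be continuous. We say that $S$ has a **$(K,\alpha)$-dichotomy** if there are projections $P(t)$ and $Q(t)=I-P(t)$ with the following properties. First, $P(t)S(t,s)=S(t,s)P(s)$. Second, $S(t,s):\operatorname{ran}Q(s)\to\operatorname{ran}Q(t)$ is an isomorphism, whose inverse is written $S(s,t)$. Third, the Green function
$$G(t,s)=\begin{cases}S(t,s)P(s),&t\ge s,\\-S(t,s)Q(s),&t<s,\end{cases}$$
satisfies $\|G(t,s)\|\le K(s)e^{-\alpha|t-s|}$. The usual nonuniform exponential dichotomy is the case $K(s)=De^{\nu|s|}$.

A *perturbation* is a map $B:\mathbb R\to\mathcal L(X)$ such that each $B(\cdot)x$ is strongly measurable and $\|B(t)\|\le b(t)$ for some $b\in L^1_{\rm loc}(\mathbb R)$. Picard iteration gives a unique process $S_B$ with
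$$S_B(t,s)x=S(t,s)x+\int_s^tS(t,r)B(r)S_B(r,s)x\,dr .$$

### 1.2 Known results

In this subsection $K(s)=De^{\nu|s|}$.

The main theorem of Caraballo, Carvalho, Langa and Oliveira-Sousa [4] assumes $\nu<\alpha$ and $\sup_{0\le t-s\le1}e^{-\nu|t|}\|S(t,s)\|<\infty$. It states that, for small $\varepsilon$, every process $T$ with
$$K(t)\|T(t,s)-S(t,s)\|\le\varepsilon\qquad(0\le t-s\le1)\tag{1}$$
has a dichotomy with bound $Ce^{2\nu|s|}$ and exponent $\tilde\alpha-\nu$. Here
$$\tilde\alpha=-\ln\Big(\cosh\alpha-\sqrt{\sinh^2\alpha-2\varepsilon\sinh\alpha}\Big)\tag{2}$$
is the discrete-time exponent of [7, 13]. The authors deduce robustness under $\|B(t)\|\le\delta e^{-3\nu|t|}$, which Barreira and Valls [2] had proved for $2\nu<\alpha$. For invertible processes, [1] allows $\delta e^{-2\nu|t|}$. In discrete time, Bento and Silva [3] allow $\delta e^{-\gamma|n|}$ with $\gamma>\nu$, without restricting $\nu$.

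The strongest continuous-time results we know are integral conditions, following work of Pinto, Poblete and Xia described in [5]. Put
$$\Theta_\gamma=\sup_{t}\int_{\mathbb R}e^{-\gamma|t-r|}K(r)b(r)\,dr .$$

* Dragičević [5] proves robustness when $\Theta_\alpha<1/2$, for every $\nu$.
* He and Huang [6] give the condition $\Theta_\gamma<1$ for some $\gamma$ with $\nu<\gamma<\alpha$.

These are sufficient conditions. When $K$ and $b$ are both constant, the condition $b<\alpha/(2K)$ is classical and is known to be optimal for Banach spaces; see [11] and the work of Méndez and Popescu cited there, and also [12]. We claim no priority for that case.

### 1.3 New results

Fix $\alpha$, $K$ and $0\le b\in L^1_{\rm loc}(\mathbb R)$. Put $\Lambda=K+\sqrt{K^2-1}$ and
$$\sigma_{\rm Ban}=\inf_\phi\int_{\mathbb R}\Big(\frac{\phi'^2}{\alpha}+(\alpha-2Kb)\phi^2\Big),\qquad
\sigma_{\rm Hil}=\inf_\phi\int_{\mathbb R}\Big(\frac{\phi'^2}{\alpha+b/\Lambda}+(\alpha-\Lambda b)\phi^2\Big).$$
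The infima are over real, compactly supported, absolutely continuous $\phi$ with $\int\phi^2=1$.

**Theorem 1.** *Let $\mathcal C$ be the class of Banach spaces and $\sigma=\sigma_{\rm Ban}$, or the class of Hilbert spaces and $\sigma=\sigma_{\rm Hil}$. The following are equivalent.*

*(i) $\sigma>0$.*

*(ii) For every $X\in\mathcal C$, every process $S$ on $X$ with a $(K,\alpha)$-dichotomy, and every perturbation with $\|B(t)\|\le b(t)$, the process $S_B$ has a $(CK,\beta)$-dichotomy for some $C\ge1$ and $\beta>0$.*

*If $\sigma>0$, one can take $\beta=\sigma$ and $C=C(\alpha,\sigma)$. In the Banach case one can take*
$$\beta=\sqrt{\alpha\sigma},\qquad C=\frac1{1-\sqrt{1-\sigma/\alpha}} .\tag{3}$$

*If $\sigma\le0$, then (ii) fails for a two-dimensional process $S$ that depends only on $K$, $\alpha$ and $\mathcal C$. If $\sigma<0$, there is a compactly supported $B$ with $\|B\|\le b$, continuous if $b$ is, such that this $S_B$ has no dichotomy with any bound or exponent.*

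No growth condition is imposed on $K$ or $S$. When (ii) holds, we call $b$ *admissible* for $\mathcal C$.

**Corollary 2 (pointwise conditions).** *For every $K$ and $\alpha$, and $\delta>0$:*

*(a) $b=\delta/K$ is admissible for Banach spaces if and only if $\delta<\alpha/2$. In that case $S_B$ has an $(\alpha K/\beta,\beta)$-dichotomy with $\beta=\sqrt{\alpha^2-2\alpha\delta}$. This exponent is optimal.*

*(b) $b=\delta/(K+\sqrt{K^2-1})$ is admissible for Hilbert spaces if and only if $\delta<\alpha$.*

*(c) Suppose $K=De^{\nu|t|}$ and $\gamma<\nu$. However small $\delta$ is, a perturbation with $\|B(t)\|\le\delta e^{-\gamma|t|}$ can destroy the dichotomy, even in the Euclidean plane.*

**Corollary 3 (integral conditions).** *For every $K$ and $\alpha$:*

*(a) If $\Theta_\alpha<1$, then $\sigma_{\rm Ban}\ge\alpha(1-\Theta_\alpha)>0$. There are also $b$ with $\Theta_\alpha>1$ and $\sigma_{\rm Ban}>0$.*

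*(b) For $1\le p<\infty$, $b$ is admissible for Banach spaces whenever*
$$\|Kb\|_{L^p}<r_p:=\frac p2\left[\Big(\frac{\alpha}{p-1}\Big)^{p-1}\frac{\sqrt\pi\,\Gamma(p)}{\Gamma(p+\frac12)}\right]^{1/p}.$$
*Here $r_1=1$ and $r_2=\sqrt{4\alpha/3}$. The constant $r_p$ is optimal.*

*(c) If $K$ is constant, $b$ is admissible for Hilbert spaces whenever $\|b\|_{L^1}<\arcsin(1/K)$. This constant is optimal.*

By (a), the condition of Theorem 1 is strictly weaker than the conditions of [5] and [6] quoted above.

A process satisfying (1) need not have the form $S_B$, so it requires a separate theorem.

**Theorem 4.** *Let $S$ have a $(K,\alpha)$-dichotomy, with $K$ arbitrary. Let $T$ be a process satisfying (1) with $0<\varepsilon<\tanh(\alpha/2)$. Then $T$ has a $(CK,\tilde\alpha)$-dichotomy, where $\tilde\alpha$ is given by (2) and $C=C(\alpha,\varepsilon)$.*

*For every $\alpha$, the statement fails at $\varepsilon=\tanh(\alpha/2)$, already for $K\equiv1$ in dimension two. For bounds $De^{\nu|t|}$, the weight $K(t)$ in (1) cannot be replaced by $e^{\gamma|t|}$ with $\gamma<\nu$, however small $\varepsilon$ is.*

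Compared with [4], both the assumption $\nu<\alpha$ and the growth assumption are removed. The bound $e^{2\nu|s|}$ becomes $e^{\nu|s|}$, and the exponent $\tilde\alpha-\nu$ becomes $\tilde\alpha$.

The proofs use several classical tools: Perron's Green function method, Lyapunov norms (as in [5], with a maximum in place of a sum), Henry's discretization [7], indefinite quadratic Lyapunov functions, and Jacobi's and Prüfer's methods for Sturm–Liouville equations. The main new step is to dominate the infinite-dimensional problem by a scalar Sturm–Liouville problem that a planar process realizes exactly.

## 2. Preliminaries

### 2.1 Lyapunov norms

Let $S$ have a $(K,\alpha)$-dichotomy. On each side of the diagonal, $G$ is strongly continuous in each variable. For the second variable, this follows from $G(t,r)=P(t)S(t,r)$ for $r\le t$, and $G(t,r)=G(t,t_1)S(t_1,r)$ for $t<r\le t_1$. Define
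$$n_t^+(x)=\sup_{r\ge t}e^{\alpha(r-t)}\|G(r,t)x\|,\qquad n_t^-(x)=\sup_{r<t}e^{\alpha(t-r)}\|G(r,t)x\|,$$
$$N_t(x)=\max\{\|x\|,\,n_t^+(x),\,n_t^-(x)\}.$$
The suprema can be taken over rational $r$, so $t\mapsto n_t^\pm(f(t))$ is measurable for strongly measurable $f$.

The product $G(r,t)G(t,s)$ equals $\pm G(r,s)$ if $r\ge t\ge s$ or $r<t<s$, and is zero otherwise. Hence
$$\|x\|\le N_t(x)\le K(t)\|x\|,\qquad N_t(G(t,s)x)\le e^{-\alpha|t-s|}N_s(x).\tag{4}$$

An *orbit* of a process $T$ on an interval is a function $y$ with $y(t)=T(t,r)y(r)$ for all $r\le t$ in the interval. We call it *tame* if $\sup_tN_t(y(t))<\infty$. The norms $N_t$ are always those of $S$.

**Lemma 5.** *Let $T$ be a process with the following two properties.*

*(U) Its only tame orbit on $\mathbb R$ is zero.*

*(E) For all $s$ and $x$ there are tame orbits $y_+$ on $[s,\infty)$ and $y_-$ on $(-\infty,s]$ with $y_+(s)-y_-(s)=x$ and $\|y_\pm(t)\|\le CK(s)e^{-\beta|t-s|}\|x\|$.*

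*Then $T$ has a $(CK,\beta)$-dichotomy.*

*Proof.* Let $E_+(s)$ and $E_-(s)$ be the spaces of values at $s$ of tame orbits on $[s,\infty)$ and $(-\infty,s]$, respectively. By (U) and (E), $X=E_+(s)\oplus E_-(s)$. The associated projections are $x\mapsto y_+(s)$ and $x\mapsto-y_-(s)$, and they are bounded.

Since $K$ is locally bounded, extending an orbit over a compact interval preserves tameness. Thus $T(t,s)E_+(s)\subset E_+(t)$ and $T(t,s)E_-(s)=E_-(t)$ for $t\ge s$. Also $\ker T(t,s)\subset E_+(s)$, so $T(t,s)$ is injective on $E_-(s)$. The Green function of this splitting, applied to $x$, equals $y_+(t)$ for $t\ge s$ and $y_-(t)$ for $t<s$. ∎

### 2.2 A common notation for the two classes

Put $c\equiv1$ in the Banach case and $c=\sqrt{1-K^{-2}}$ in the Hilbert case. Set
$$V=Kb,\qquad a=\alpha+(1-c)V,\qquad m=\alpha-(1+c)V,\qquad\mathcal E[\phi]=\int\Big(\frac{\phi'^2}a+m\phi^2\Big).$$
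In the Hilbert case $(1+c)K=\Lambda$ and $(1-c)K=1/\Lambda$. So in both cases $\sigma=\inf\mathcal E[\phi]/\|\phi\|_2^2$. The infimum is over nonzero *test functions*, meaning compactly supported absolutely continuous $\phi$ with $\int\phi'^2/a<\infty$. Dilating a fixed smooth test function shows that $\sigma\le\alpha$, and that $\sigma=m$ if $m$ is constant.

For $\xi\in[0,\infty)^2$ write
$$|\xi|_t=\big(\xi_1^2+\xi_2^2+2c(t)\xi_1\xi_2\big)^{1/2}.$$
This is increasing in each coordinate and is at most $\xi_1+\xi_2$.

**Lemma 6.** *For $x\in X$ and $\zeta\in[0,\infty)^2$,*
$$\|x\|\le\big|(\|P(t)x\|,\|Q(t)x\|)\big|_t,\qquad\zeta_1n_t^+(x)+\zeta_2n_t^-(x)\le K(t)\,|\zeta|_t\,\|x\|.$$

*Proof.* Both inequalities are immediate when $c=1$. In the Hilbert case, omit $t$ and note that $\|P\|\le K$. For unit vectors $x_1\in\operatorname{ran}P$ and $x_2\in\ker P$,
$$1=\|P(x_1-\langle x_1,x_2\rangle x_2)\|^2\le K^2(1-|\langle x_1,x_2\rangle|^2).$$
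So $|\langle x_1,x_2\rangle|\le c$, which gives the first inequality. The same argument applies to $P^*$.

The seminorm $n^+$ vanishes on $\ker P$. Hence $n^+(x)\le K\operatorname{dist}(x,\ker P)=K\operatorname{Re}\langle x,h_1\rangle$ for some $h_1\in(\ker P)^\perp=\operatorname{ran}P^*$ with $\|h_1\|\le1$. Likewise $n^-(x)\le K\operatorname{Re}\langle x,h_2\rangle$ for some $h_2\in\ker P^*$ with $\|h_2\|\le1$. The first inequality for $P^*$ gives $\|\zeta_1h_1+\zeta_2h_2\|\le|\zeta|_t$, and the second inequality follows. ∎

### 2.3 The Riccati equation

For a test function $\phi$ and a locally absolutely continuous $w$, integration by parts gives Jacobi's identity
$$\mathcal E[\phi]=\int\frac{(\phi'-aw\phi)^2}{a}+\int(m-w'-aw^2)\phi^2 .\tag{5}$$
Differential equations and inequalities are understood almost everywhere.

**Lemma 7.** *Suppose $\sigma\ge0$ and put $k=\sqrt{1-\sigma/\alpha}$. There is a locally absolutely continuous $w$ on $\mathbb R$ with*
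$$w'=m-\sigma-aw^2,\qquad|w|\le k .$$
*Moreover, $\int_t^{t+1}V\le\alpha+2$ for all $t$.*

*Proof.* Consider the system $u'=av$, $v'=(m-\sigma)u$. We first show that, for a nontrivial solution, $u$ has at most one zero.

Suppose $u(t_0)=u(t_1)=0$ with $t_0<t_1$, and let $\phi=u1_{[t_0,t_1]}$. The bilinear form of $\mathcal E-\sigma\|\cdot\|_2^2$, evaluated at $(\phi,\psi)$, equals $[v\psi]_{t_0}^{t_1}$. This vanishes for $\psi=\phi$. The form is nonnegative, so by Cauchy–Schwarz it vanishes for every test function $\psi$. Hence $v(t_0)=0$, and the solution is trivial.

Choose solutions with $u_n(-n)=0$, with $u_n>0$ on $(-n,\infty)$, and with $u_n(0)^2+v_n(0)^2=1$. A subsequence converges locally uniformly to a nontrivial solution with $u\ge0$. At a zero of $u$ we would have $v\neq0$, and $u$ would change sign. So $u>0$, and $w=v/u$ solves the Riccati equation on $\mathbb R$.

We have $w'\le\alpha(k^2-w^2)$. A value $w<-k$ would force blow-up in finite forward time, and a value $w>k$ in finite backward time. Hence $|w|\le k$. Finally, integrate $V\le\alpha-w'$. ∎

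## 3. Proof of Theorem 1: sufficiency

Assume $\sigma>0$, so that $k<1$, and take $w$ from Lemma 7. In Steps 1–3, $C$ denotes constants that depend only on $\alpha$ and $\sigma$.

Let $\mathcal Y$ be the Banach space of bounded strongly measurable functions $\mathbb R\to X$, with the supremum norm. By the bound on $\int_t^{t+1}V$, the formula
$$(\mathcal Gy)(t)=\int_{\mathbb R}G(t,r)B(r)y(r)\,dr$$
defines a bounded operator on $\mathcal Y$. By (4), we even have $N_t(\mathcal Gy(t))\le C\|y\|_\infty$. The definition of $G$ gives
$$\mathcal Gy(t)=S(t,s)\,\mathcal Gy(s)+\int_s^tS(t,r)B(r)y(r)\,dr\qquad(t\ge s).\tag{6}$$

### Step 1. $I-\mathcal G$ is invertible

Let $y=f+\mathcal Gy$ with $y,f\in\mathcal Y$, and put $F=\|f\|_\infty$. Define $\eta_1(t)=n_t^+(B(t)y(t))$ and $\eta_2(t)=n_t^-(B(t)y(t))$, and set
$$p(t)=\int_{-\infty}^te^{-\alpha(t-r)}\eta_1(r)\,dr,\qquad q(t)=\int_t^\infty e^{-\alpha(r-t)}\eta_2(r)\,dr .$$
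These functions are bounded, and they dominate $\|P(t)\mathcal Gy(t)\|$ and $\|Q(t)\mathcal Gy(t)\|$, respectively. Write $\xi=(p,q)$ and $u=p+q$. By Lemma 6, $\|y(t)\|\le F+|\xi|_t$, and
$$p'=-\alpha p+\eta_1,\qquad q'=\alpha q-\eta_2,\qquad\zeta\cdot\eta\le V|\zeta|_t\,(F+|\xi|_t)\quad\text{for all }\zeta\in[0,\infty)^2 .\tag{7}$$
In particular, $|u'|\le(\alpha+V)(u+F)$. By Gronwall's inequality,
$$u(t)+F\le e^{2\alpha+2}(u(r)+F)\qquad(|t-r|\le1).\tag{8}$$

Now put
$$\rho=\frac{1-w}{1+w},\qquad W=\rho q^2-\frac{p^2}\rho,\qquad R=\rho q^2+\frac{p^2}\rho,\qquad\zeta=\Big(\frac p\rho,\rho q\Big).$$
Then $|W|\le R$ and $C^{-1}u^2\le R\le Cu^2$. By (7),
$$W'=(\rho'/\rho+2\alpha)R-2\,\zeta\cdot\eta .$$
Since $2pq\le R$,
$$2|\zeta|_t|\xi|_t\le|\zeta|_t^2+|\xi|_t^2=(\rho+\rho^{-1})R+4cpq\le(\rho+\rho^{-1}+2c)R .$$
The Riccati equation gives
$$\frac{\rho'}\rho+2\alpha-V(\rho+\rho^{-1}+2c)=\frac{2(m-w'-aw^2)}{1-w^2}=\frac{2\sigma}{1-w^2}.$$
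Combining these relations with (7), we obtain the key inequality
$$W'\ge2\sigma R-CVFu .\tag{9}$$

Let $M=\sup u$, fix $t_0$, and put $\chi(t)=e^{-\sigma|t-t_0|}$. By (9),
$$(\chi W)'\ge\chi\,(\sigma R-CVFM).$$
Since $\chi W\to0$ at $\pm\infty$, integration gives $\int\chi R\le CFM$. Hence $\min_{[t_0,t_0+1]}u^2\le CFM$. By (8), and because $t_0$ is arbitrary, $M\le C(\sqrt{FM}+F)$. Therefore
$$M\le CF,\qquad\|y\|_\infty\le C\|f\|_\infty .\tag{10}$$

The same estimate holds with $\lambda B$ in place of $B$, for $0\le\lambda\le1$. The operators $I-\lambda\mathcal G$ are thus uniformly bounded below, and the one with $\lambda=0$ is invertible. By the method of continuity, $I-\mathcal G$ is invertible.

### Step 2. Property (U)

Let $y$ be a tame orbit of $S_B$ on $\mathbb R$. For $r_1<t<r_2$, project the variation of constants formula by $P$ on $[r_1,t]$ and by $Q$ on $[t,r_2]$. This gives
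$$y(t)=G(t,r_1)y(r_1)-G(t,r_2)y(r_2)+\int_{r_1}^{r_2}G(t,r)B(r)y(r)\,dr .$$
By (4) and tameness, the first two terms tend to zero as $r_1\to-\infty$ and $r_2\to\infty$. So $y=\mathcal Gy$, and hence $y=0$.

### Step 3. Property (E)

Fix $s$ and $x$, put $A=K(s)\|x\|$, and let $y\in\mathcal Y$ solve
$$y=G(\cdot,s)x+\mathcal Gy .\tag{11}$$
By (6), $y$ is an orbit of $S_B$ on $[s,\infty)$ and on $(-\infty,s)$. The latter orbit extends continuously to $s$, and $y(s)-y(s^-)=x$. Both orbits are tame by (4). It remains to prove that they decay.

Define $p,q$ as in Step 1. Then add $Ae^{-\alpha(t-s)}1_{t\ge s}$ to $p$ and $Ae^{-\alpha(s-t)}1_{t<s}$ to $q$. For the modified functions, $\|y(t)\|\le|\xi|_t\le u(t)$, and $u\le CA$ by (10). On each side of $s$, the relations (7)–(9) now hold with $F=0$. In particular,
$$W'\ge2\sigma R\ge2\sigma|W| .$$

Since $W$ is bounded, this forces $W\le0$ on $(s,\infty)$ and $W\ge0$ on $(-\infty,s)$. It then gives $|W(t)|\le CA^2e^{-2\sigma|t-s|}$.

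Let $I_t=[t,t+1]$ for $t>s$, and $I_t=[t-1,t]$ for $t<s$. Then $2\sigma\int_{I_t}R\le|W(t)|$. By (8), $u(t)\le CAe^{-\sigma|t-s|}$. Lemma 5 now proves (ii) with $\beta=\sigma$.

### Step 4. The constants (3) in the Banach case

Here $a=\alpha$ and $w'=\alpha k^2-2V-\alpha w^2$. Put $\kappa=\sqrt{1-k^2}$ and $\beta=\alpha\kappa=\sqrt{\alpha\sigma}$. Consider the equations
$$z_1'=\alpha(\kappa^2-2wz_1-z_1^2),\qquad z_2'=-\alpha(\kappa^2+2wz_2-z_2^2).$$
The expression $\kappa^2\mp2wz-z^2$ equals $2(1-k)(k\mp w)\ge0$ at $z=1-k$, and $-2(1+k)(k\pm w)\le0$ at $z=1+k$. So $[1-k,1+k]$ is forward invariant for the first equation and backward invariant for the second. Taking limits of solutions started at times $-n$ and $n$, respectively, we obtain solutions $z_1,z_2:\mathbb R\to[1-k,1+k]$.

Both $\mu_-=w+z_1$ and $\mu_+=w-z_2$ solve
$$\mu'=\alpha-2V-\alpha\mu^2 .$$
Their difference $d=z_1+z_2$ satisfies $d'/d=-\alpha(\mu_-+\mu_+)$. Hence $\alpha\mu_\pm=-d'/(2d)\mp\alpha d/2$, and for $r\le t$,
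$$g(t,r):=\frac{\exp(\alpha\int_r^t\mu_+)}{d(r)}=\frac{\exp(-\alpha\int_r^t\mu_-)}{d(t)}=\frac{\exp(-\frac\alpha2\int_r^td)}{\sqrt{d(r)d(t)}} .$$
Using $\kappa^2/z\ge2\kappa-z$, we find
$$\Big(\ln\frac{z_1}{z_2}\Big)'=\alpha\Big(\frac{\kappa^2}{z_1}+\frac{\kappa^2}{z_2}-d\Big)\ge4\beta-2\alpha d .$$
Integrating this and using $d\ge2\sqrt{z_1z_2}$ gives
$$g(t,r)\le\frac{e^{-\beta(t-r)}}{2\sqrt{z_2(t)z_1(r)}}\le\frac{e^{-\beta(t-r)}}{2(1-k)} .\tag{12}$$

For the solution $y$ of (11), now define
$$u(t)=Ae^{-\alpha|t-s|}+\int_{\mathbb R}e^{-\alpha|t-r|}V(r)\|y(r)\|\,dr,\qquad v=u'/\alpha .$$
Then $u$ is bounded and continuous, $\|y\|\le u$, and $|v|\le u$. Also $v(s^-)-v(s^+)=2A$. Away from $s$,
$$v'=\alpha u-2V\|y\|\ge(\alpha-2V)u .$$
It follows that $(v-\mu_\pm u)'\ge-\alpha\mu_\pm(v-\mu_\pm u)$. So the functions
$$h_\pm(t)=(v-\mu_\pm u)(t)\exp\Big(\alpha\int_s^t\mu_\pm\Big)$$
are nondecreasing on each side of $s$. By (12), $h_\pm(t)\to0$ as $t\to\pm\infty$. Therefore $v\le\mu_+u$ on $(s,\infty)$ and $v\ge\mu_-u$ on $(-\infty,s)$.

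At $s$, these inequalities give $d(s)u(s)\le2A$. Integrating them, with $u'=\alpha v$, gives $u(t)\le2A\,g(\max(t,s),\min(t,s))$. By (12),
$$\|y(t)\|\le\frac{K(s)}{1-k}\,e^{-\beta|t-s|}\|x\| .$$
Lemma 5 yields (3). ∎

## 4. Proof of Theorem 1: necessity

### 4.1 The planar models

We choose a norm on $\mathbb R^2$, unit vectors $e_1(t),e_2(t)$, and an operator $J$ with $\|J\|\le1$. At time $t$ we write $x=(x_1,x_2)=pe_1(t)+qe_2(t)$.

*Banach model.* Take
$$\|x\|=\max\{|x_1|,\tfrac12|x_1|+|x_2|\},\qquad e_{1,2}=\Big(1,\pm\frac1{2K}\Big),\qquad Jx=(0,x_1).$$
Then $p=\frac12x_1+Kx_2$ and $q=\frac12x_1-Kx_2$.

*Hilbert model.* Take the Euclidean norm. Define $\theta\in(0,\pi/4]$ by $\sin2\theta=1/K$, so that $c=\cos2\theta$. Put
$$e_{1,2}=(\cos\theta,\pm\sin\theta),\qquad Jx=(-x_2,x_1).$$
Then $p=K(x_1\sin\theta+x_2\cos\theta)$ and $q=K(x_1\sin\theta-x_2\cos\theta)$.

In both models, direct computation gives
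$$|p|,|q|\le K\|x\|,\qquad|p+q|\le\sqrt2\,\|x\|,\qquad\|e_1-e_2\|\le\sqrt2/K,\tag{13}$$
and $Jx=K[(cp+q)e_1-(p+cq)e_2]$. Define
$$S(t,s)\big(pe_1(s)+qe_2(s)\big)=e^{-\alpha(t-s)}pe_1(t)+e^{\alpha(t-s)}qe_2(t).$$
By (13), $S$ has a $(K,\alpha)$-dichotomy. For $B=bJ$, the coordinates of the orbits of $S_B$ solve
$$p'=-\alpha p+V(cp+q),\qquad q'=\alpha q-V(p+cq).\tag{14}$$
With $u=p+q$ and $v=q-p$, this is exactly the Sturm–Liouville system $u'=av$, $v'=mu$.

We will use the following immediate consequence of the definition of a dichotomy.

> $(*)$ If an invertible process has a dichotomy, then every orbit on $\mathbb R$ is the sum of an orbit tending to $0$ at $+\infty$ and an orbit tending to $0$ at $-\infty$.

### 4.2 The case $\sigma<0$

Take a test function $\phi$ with $\mathcal E[\phi]<0$. Choose a continuous $\chi:\mathbb R\to[0,1]$ that equals $1$ on an interval containing $\operatorname{supp}\phi$ and vanishes outside some interval $[-L,L]$. For $\lambda\in[0,1]$ put $B_\lambda=\lambda\chi bJ$ and $V_\lambda=\lambda\chi V$.

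Solve (14) with $V_\lambda$ in place of $V$ and with $(p,q)(-L)=(0,1)$. Write $(p,q)$ as a positive multiple of $(\sin\vartheta_\lambda,\cos\vartheta_\lambda)$. Then
$$\vartheta_\lambda'=V_\lambda-(\alpha-cV_\lambda)\sin2\vartheta_\lambda,\qquad\vartheta_\lambda(-L)=0 .$$
The constants $0$ and $\pi/2$ are subsolutions, so $\vartheta_\lambda$ cannot cross either value downwards. Clearly $\vartheta_0\equiv0$.

Suppose $\vartheta_1(L)<\pi/2$. Then $0\le\vartheta_1<\pi/2$ on $[-L,L]$, so $u>0$ there. The function $w=v/u$ solves $w'=m-aw^2$ wherever $\chi=1$, and (5) gives $\mathcal E[\phi]\ge0$. This is a contradiction.

Hence $\vartheta_1(L)\ge\pi/2$. By continuity, $\vartheta_\lambda(L)=\pi/2$ for some $\lambda$. For this $\lambda$, the operator $S_{B_\lambda}(L,-L)$ maps the line $p=0$ onto the line $q=0$.

An orbit that does not start on that line has $p(-L)\ne0$ and $q(L)\ne0$. For such an orbit $|p+q|\to\infty$ at both ends, and by (13) its norm also tends to infinity at both ends. By $(*)$, $S_{B_\lambda}$ has no dichotomy.

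### 4.3 The case $\sigma=0$

Let $B=bJ$, and suppose that $S_B$ has a $(CK,\beta)$-dichotomy with Green function $\tilde G$. For a test function $\phi$ put
$$y(t)=\tfrac12\int\tilde G(t,s)\big(e_1(s)-e_2(s)\big)\phi(s)\,ds .$$
Its coordinates satisfy $u'=av$ and $v'=mu-\phi$. By (13),
$$|u(t)|\le C\int e^{-\beta|t-s|}|\phi(s)|\,ds .$$
So $u\to0$ at $\pm\infty$, and $\|u\|_2\le(2C/\beta)\|\phi\|_2$.

By the mean value theorem, $u(n+1)-u(n)=v(t_n)\int_n^{n+1}a$ for some $t_n\in[n,n+1]$. Since $a\ge\alpha$, we get $v(t_n)\to0$ as $n\to\pm\infty$.

Take $w$ from Lemma 7 and set $h=v-wu$. Then $h'=-\phi-awh$, and hence
$$(uh)'=ah^2-u\phi,\qquad(\phi h)'=(\phi'-aw\phi)h-\phi^2 .$$
Integrating the first identity over $[t_{-n},t_n]$ and letting $n\to\infty$ gives $\int ah^2=\int u\phi\le(2C/\beta)\|\phi\|_2^2$. The second identity, Cauchy–Schwarz and (5) give
$$\|\phi\|_2^4\le\mathcal E[\phi]\int ah^2\le\frac{2C}\beta\,\mathcal E[\phi]\,\|\phi\|_2^2 .$$
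Thus $\sigma\ge\beta/(2C)>0$, a contradiction. This completes the proof of Theorem 1. ∎

## 5. Proofs of the corollaries

**Proof of Corollary 2.** In (a) and (b) the function $m$ is constant, so $\sigma_{\rm Ban}=\alpha-2\delta$ and $\sigma_{\rm Hil}=\alpha-\delta$, respectively.

In (a) we may take $w=0$ and $z_1=z_2=\kappa$ in Step 4. The first inequality in (12) then gives $C=1/\kappa=\alpha/\beta$. In the Banach model with $B=bJ$, every orbit satisfies $u''=\beta^2u$. So no nonzero orbit decays at either end with an exponent larger than $\beta$, and $\beta$ is optimal.

In (c), $V(t)\to\infty$ as $|t|\to\infty$. Translating a fixed smooth test function gives $\sigma_{\rm Hil}=-\infty$. ∎

**Proof of Corollary 3.** We begin with (b), using the sharp one-dimensional bound of Keller [8]; see also Lieb and Thirring [10]. For $0\le U\in L^p(\mathbb R)$ with $p\ge1$, the number $E=\inf_{\|\phi\|_2=1}\int(\phi'^2-U\phi^2)\le0$ satisfies
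$$|E|^{p-1/2}\le\frac{(p-1)^{p-1}}{p^p}\,\frac{\Gamma(p+\frac12)}{\sqrt\pi\,\Gamma(p)}\int U^p .$$
The constant is best possible (with $0^0=1$). This bound is the dual form of an inequality of Sz.-Nagy [9].

For $U=2\alpha V$ we have $\alpha\sigma_{\rm Ban}=\alpha^2-|E|$, and the bound reads
$$(|E|/\alpha^2)^{p-1/2}\le(\|V\|_p/r_p)^p .$$
So $\|V\|_p<r_p$ implies $\sigma_{\rm Ban}>0$. The ratio of the two sides is invariant under $U\mapsto\ell^2U(\ell\,\cdot)$. Hence, for each $r>r_p$, rescaling a nearly optimal $U$ gives $V$ with $\|V\|_p=r$ and $\sigma_{\rm Ban}<0$. Taking $b=V/K$ proves optimality.

(a) Write $\Theta=\Theta_\alpha$ and put $h(t)=1-\Theta+\int e^{-\alpha|t-r|}V(r)\,dr$. Then $0<h\le1$. For $w=h'/(\alpha h)$,
$$w'+\alpha w^2=\frac{h''}{\alpha h}=\alpha-\frac{\alpha(1-\Theta)+2V}{h}\le m-\alpha(1-\Theta).$$
By (5), $\sigma_{\rm Ban}\ge\alpha(1-\Theta)$.

For $V=0.9\,\alpha\operatorname{sech}^2(\alpha t)$ we have $\|V\|_2=0.9\,r_2$, so $\sigma_{\rm Ban}>0$ by (b). On the other hand, $\Theta\ge\int e^{-\alpha|r|}V(r)\,dr=0.9(\pi-2)>1$.

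(c) Let $2\theta=\arcsin(1/K)$, so that $\Lambda=\cot\theta$. If $\|b\|_1<2\theta$, put
$$w(t)=\Lambda\tan\Big(\tfrac12\|b\|_1-\int_{-\infty}^tb\Big).$$
Then $\sup|w|<1$ and $m-w'-aw^2=\alpha(1-w^2)$. By (5), $\sigma_{\rm Hil}>0$.

For optimality, let $2\theta<\ell<\pi$ and $b=(\ell/h)1_{[-h/2,h/2]}$ with $h>0$. Take $\phi=\cos(\ell t/h)$ for $|t|\le h/2$, and $\phi=\cos(\ell/2)e^{-\alpha(|t|-h/2)}$ elsewhere. As $h\to0$,
$$\mathcal E[\phi]\to2\cos^2(\ell/2)-\Lambda\sin\ell<0 .$$
Cutting off $\phi$ far away shows that $\sigma_{\rm Hil}<0$ for small $h$. ∎

## 6. Proof of Theorem 4

### 6.1 Robustness

Write $\Delta=T-S$. By (1) and (4),
$$N_t(\Delta(t,r)x)\le\varepsilon\|x\|\qquad(0\le t-r\le1).\tag{15}$$
Because $0<\varepsilon<\tanh(\alpha/2)$, the equation
$$\varepsilon e^\beta\sinh\alpha=\cosh\alpha-\cosh\beta\tag{16}$$
has a unique root $\beta\in(0,\alpha)$. Solving the quadratic equation for $e^{-\beta}$ shows that $\beta=\tilde\alpha$. We verify the hypotheses of Lemma 5.

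Fix $s$ and put $t_n=s+n$. On the Banach space of two-sided sequences with norm $\sup_nN_{t_n}(y_n)$, define
$$(\mathcal Dy)_n=\sum_{j\in\mathbb Z}G(t_n,t_j)\,\Delta(t_j,t_{j-1})\,y_{j-1}.$$
By (4) and (15), $\|\mathcal D\|\le\varepsilon\coth(\alpha/2)<1$.

*Property (U).* Let $y$ be a tame orbit of $T$ on $\mathbb R$ and put $y_n=y(t_n)$. For $i<n<l$, discrete variation of constants gives
$$y_n=G(t_n,t_i)y_i-G(t_n,t_l)y_l+\sum_{j=i+1}^{l}G(t_n,t_j)\Delta(t_j,t_{j-1})y_{j-1}.$$
By (4), the first two terms tend to zero as $i\to-\infty$ and $l\to\infty$. So $(y_n)$ is fixed by $\mathcal D$ and must vanish. Hence $y=0$.

*Property (E) on the grid.* Given $x$, put $A=K(s)\|x\|$ and solve $y_n=G(t_n,s)x+(\mathcal Dy)_n$. The identity $G(t_n,t_j)-S(t_n,t_{n-1})G(t_{n-1},t_j)=\delta_{nj}I$ gives
$$y_n=T(t_n,t_{n-1})y_{n-1}+\delta_{n0}x .\tag{17}$$
The bounded sequence $Y_n=N_{t_n}(y_n)$ satisfies
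$$Y_n\le Ae^{-\alpha|n|}+(HY)_n,\qquad(HY)_n:=\varepsilon\sum_je^{-\alpha|n-j|}Y_{j-1}.$$
Put $Z_n=A\frac{\sinh\alpha}{\sinh\beta}e^{-\beta|n|}$. Summing geometric series gives
$$\sum_je^{-\alpha|n-j|-\beta|j|}=\frac{e^{-\beta|n|}\sinh\alpha-e^{-\alpha|n|}\sinh\beta}{\cosh\alpha-\cosh\beta}.$$
Together with $Z_{j-1}\le e^\beta Z_j$ and (16), this yields $Ae^{-\alpha|n|}+(HZ)_n\le Z_n$. Thus $Y-Z\le H(Y-Z)$. The operator $H$ is positive and has norm less than $1$ on $\ell^\infty$, so iteration gives $Y\le Z$.

By (17), the terms with $n\ge0$ lie on an orbit $y_+$ on $[s,\infty)$. The terms with $n<0$ lie on an orbit $y_-$ on $(-\infty,s]$, and $y_-(s)=y_0-x$. At all grid points in their domains, $N_{t_n}(y_\pm(t_n))\le2Z_n$.

*Between grid points.* We use both endpoints of each interval, which makes a growth assumption unnecessary. If $y$ is an orbit of $T$ on $[r,r+1]$ and $r<t<r+1$, then
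$$P(t)y(t)=G(t,r)y(r)+G(t,t)\Delta(t,r)y(r),$$
$$Q(t)y(t)=-G(t,r+1)\big[y(r+1)-\Delta(r+1,t)y(t)\big].$$
Adding these and applying (4) and (15), we get
$$(1-\varepsilon)N_t(y(t))\le(1+\varepsilon)N_r(y(r))+N_{r+1}(y(r+1)).$$
Consequently,
$$N_t(y_\pm(t))\le\frac{6e^\beta\sinh\alpha}{(1-\varepsilon)\sinh\beta}\,K(s)e^{-\beta|t-s|}\|x\| .$$
This proves (E), and Lemma 5 gives the dichotomy.

### 6.2 The threshold is optimal

Take the Banach model with $K\equiv1$. In the coordinates $(p,q)$, its norm is $\max\{|p|,|q|,|p+q|\}$ and $S(t,s)=\Sigma^{t-s}$, where
$$\Sigma=\begin{pmatrix}e^{-\alpha}&0\\0&e^\alpha\end{pmatrix},\qquad J=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.$$
Let $\varepsilon=\tanh(\alpha/2)$ and $M=\Sigma+\varepsilon J$. The eigenvalues of $M$ are $1$ and $\mu=2\cosh\alpha-1\in(1,e^\alpha)$. By $(*)$, the process $T(t,s)=M^{t-s}$ has no dichotomy. It remains to show that $\|M^t-\Sigma^t\|\le\varepsilon$ for $0\le t\le1$.

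Fix such a $t$. Let $\tau(z)=(z^t-1)/(z-1)$, with $\tau(1)=t$. By concavity of $z^t$, this function is nonincreasing on $(0,\infty)$. Put
$$\tau=\tau(\mu)\in[0,t],\qquad h=1-e^{-\alpha}=e^\alpha-\mu .$$
Note that $h^2\le h/(1+e^{-\alpha})=\varepsilon$. Since $M^t=I+\tau(M-I)$,
$$M^t-\Sigma^t=\tau\varepsilon J+\operatorname{diag}(d_1,d_2),$$
where
$$d_1=h\,(\tau(e^{-\alpha})-\tau)\ge0,\qquad d_2=(e^\alpha-1)(\tau-\tau(e^\alpha))\ge0 .$$

We have $1-\tau(e^{-\alpha})=e^{-\alpha t}(1-\tau(e^\alpha))\ge e^{-\alpha}(1-\tau)$. Hence $d_1\le(1-\tau)h^2\le(1-\tau)\varepsilon$.

We also have $d_2=\tau h-(e^{\alpha t}-\mu^t)$, and concavity gives $e^{\alpha t}-\mu^t\ge te^{\alpha(t-1)}h\ge\tau e^{-\alpha}h$. Hence $d_2\le\tau h^2\le\tau\varepsilon$.

Up to sign, the vertices of the unit ball are $(1,0)$, $(0,1)$ and $(1,-1)$. Their images under $M^t-\Sigma^t$ are
$$(\tau\varepsilon+d_1,\,-\tau\varepsilon),\qquad(\tau\varepsilon,\,d_2-\tau\varepsilon),\qquad(d_1,\,-d_2).$$
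All three lie in $[0,\varepsilon]\times[-\varepsilon,0]$, so they have norm at most $\varepsilon$. Thus (1) holds.

### 6.3 The weight is optimal

Let $S$ be the Banach model with $K=e^{\nu|t|}$. Let $\psi$ be the continuous function that equals $4j$ on $[4j,4j+3]$ and is affine on $[4j+3,4j+4]$, for each $j\in\mathbb Z$. Since $t-3\le\psi(t)\le t$, the process $S^\sharp(t,s)=S(\psi(t),\psi(s))$ has a dichotomy with bound $e^{3\alpha+3\nu}e^{\nu|s|}$ and exponent $\alpha$.

For $j\ge1$, let $T_j$ be the perturbation of $S^\sharp$ by $e^{-4j\nu}1_{[4j+1,4j+2]}J$. Since $J^2=0$,
$$T_j(4j+2,4j+1)=I+e^{-4j\nu}J .$$
This operator maps $e_2(4j)$ to $e_1(4j)$. It therefore sends the unstable line to the stable line, and as in §4.2, $T_j$ has no dichotomy.

For $0\le t-s\le1$, the difference $T_j(t,s)-S^\sharp(t,s)$ vanishes unless $[s,t]\subset[4j,4j+3]$. In that case its norm is at most $e^{-4j\nu}$. So for every $\gamma<\nu$,
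$$\sup_{0\le t-s\le1}e^{\gamma|t|}\|T_j(t,s)-S^\sharp(t,s)\|\to0\qquad(j\to\infty).$$
This completes the proof of Theorem 4. ∎
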